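\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\sgn}{\mathsf{sign}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\fisher}{\mathsf{I}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\dis}{\mathsf{dis}}
\newcommand{\opt}{^\star}
\newcommand{\mv}{^{\mathrm{mv}}}
\newcommand{\lr}{^{\mathrm{lr}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
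\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\eps}{\varepsilon}

\title{How much can an aggregated label tell you?\\
Sharp limits for arbitrary aggregation rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Asi, and Duchi showed that, for Gaussian covariates, replacing $m$ noisy labels by their majority vote cuts the information about a linear classifier from order $m$ to order $\sqrt m$. They left open whether better aggregation can avoid the loss. We answer this for all rules that turn the label matrix into one binary label per example, including rules that pool across examples. If the labels may be wrong with probability $\delta$ more than is unavoidable, the best information per example has order $\sqrt m+m\delta\log(1/\delta)$, and we find its exact leading term uniformly in $\delta$. No rule is efficient, and rules with vanishing label error have vanishing efficiency. We also find the optimal efficiency without structural assumptions on the covariates. Finally, for Gaussian covariates and distinct labelers, we determine the sample complexity up to constants, simultaneously in the dimension, the target accuracy, $m$, and $\delta$.
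\end{abstract}

\section{Introduction}

A published dataset usually has one label per example, even when many annotators were consulted. Cheng, Asi, and Duchi~\cite{CAD} measure the cost of this practice in a generalized linear model with $m$ labelers. For Gaussian covariates, their main results give asymptotic variance of order $1/m$ for the direction of the classifier when all labels are used, and of order $1/\sqrt m$ when majority votes are used. Their Theorem~3 shows that no estimator based on majority votes improves the second rate.

That lower bound concerns a single rule. Practitioners also use methods such as Dawid--Skene~\cite{DS} and GLAD~\cite{GLAD}, in which every published label depends on the whole label matrix. The discussion in~\cite{CAD} raises the problem of showing that \emph{no} aggregation strategy does as well as the full labels, and asks for results beyond fixed-dimensional asymptotics. We address both questions. The answer is a tradeoff: aggregated labels carry more information than majority votes only by being wrong more often.

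\subsection{Problem formulation}

We use the model of~\cite{CAD}. The covariates $X_1,\dots,X_n\in\R^d$, $d\ge2$, are i.i.d.\ with $\E\|X\|^2<\infty$. Given the covariates, the labels $Y_{ij}\in\{\pm1\}$ are independent, with
\[
\P_\theta(Y_{ij}=y\mid X_i)=\sigma_j(y\ip{\theta}{X_i}),\qquad j=1,\dots,m.
\]
The links are continuously differentiable and satisfy $\sigma_j(s)+\sigma_j(-s)=1$ and $0\le\sigma_j'\le L\sigma_j(1-\sigma_j)$. For the logistic link $\sigma\lr(s)=1/(1+e^{-s})$ we may take $L=1$. Write the true parameter as $\theta\opt=tu\opt$ with $t>0$ and $\|u\opt\|=1$. The margin is $Z_i=\ip{u\opt}{X_i}$, assumed nonzero almost surely, and the true class is $T_i=\sgn(Z_i)$. Let $Y_i=(Y_{ij})_{j\le m}$, and let $Y_i^+=\sgn(\sum_jY_{ij})$ be the majority vote, where $\sgn(0)=1$. Boldface denotes the array over all examples.

\paragraph{Aggregation rules.}
A \emph{rule} is any map, possibly randomized, from $\bY$ to $A\in\{\pm1\}^n$. The learner knows the rule and observes $(\bX,A)$. A rule may depend on the distribution of $\bY$, but, like the methods above, it does not read the covariates. (Otherwise it could fit the classifier itself and publish the fitted signs.)

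\paragraph{Error measures.}
The label error of a rule and its disagreement with majority vote are
\[
\err(A)=\frac1n\sum_i\P(A_i\ne T_i),\qquad \dis(A)=\frac1n\sum_i\P(A_i\ne Y_i^+).
\]
Let $g(y)=\E[T_i\mid Y_i=y]$. The most accurate rule is $Y_i^\circ=\sgn\, g(Y_i)$; call its error $e_m$. Since $T_i$ and $A$ are independent given $Y_i$, the \emph{excess error} is
\begin{equation}\label{eq:exc}
\exc(A):=\err(A)-e_m=\frac1n\sum_i\E\big[|g(Y_i)|\ind{A_i\ne Y_i^\circ}\big].
\end{equation}

\paragraph{Information.}
Let $\fisher_A$ be the Fisher information matrix of $(\bX,A)$ at $\theta\opt$. For $w\in\R^d$ and $\delta\in[0,\frac12]$, define
\[
J_w(m,\delta)=\sup_n\sup_{\exc(A)\le\delta}\frac{w^\top\fisher_Aw}{n},
\qquad
J_w\mv(m,\delta)=\sup_n\sup_{\dis(A)\le\delta}\frac{w^\top\fisher_Aw}{n}.
\]

\subsection{Summary of results and implications}

Let $h$ be the binary entropy in nats. Table~\ref{tab} shows the rates for Gaussian covariates.

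\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\toprule
Data & Asymptotic variance & Examples for accuracy $\eps$\\
\midrule
All labels & $1/m$ \ \cite{CAD} & at most $\frac d{m\eps^2}+d$\\
Majority vote & $1/\sqrt m$ \ \cite{CAD} & $N_0=\frac d{\sqrt m\eps^2}+\frac d\eps$\\
Best rule, $\exc\le\delta$ & $1/(\sqrt m+mh(\delta))$ &
$\min\big\{N_0,\ \frac1\delta+\frac d{h(\delta)}\big[\frac1{m\eps^2}+\log(2+\frac{h(\delta)}\eps)\big]\big\}$\\
\bottomrule
\end{tabular}
\caption{Estimating $u\opt$ when $X\sim\normal(0,I_d)$ and $t$ is fixed, up to constant factors.}\label{tab}
\end{table}

\paragraph{Limits for every rule.}
Theorem~\ref{thm:logistic} extends the information formula for majority vote in~\cite[Theorem~3]{CAD} to all rules, with a matching construction. Majority vote is optimal to first order precisely when $h(\delta)=o(m^{-\beta/2})$, where $\beta$ is the noise exponent.

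\paragraph{General covariates.}
Theorem~\ref{thm:master} removes the independence and margin assumptions of~\cite{CAD}. Aggregation can be efficient in direction $w$ if and only if $\ip wX$ is a function of the margin.

\paragraph{Finite samples.}
Theorem~\ref{thm:finite} proves the last column of the table, allowing each labeler a different link. There is no logarithmic gap and no condition relating $d$, $m$, $\delta$, and $\eps$.

\subsection{Related work}

The closest work is~\cite{CAD}. Ahfock and McLachlan~\cite{AM} also find that repeated noisy labels can be more informative than true ones. Cheng and Duchi~\cite{CD} establish consistency properties that label cleaning confers under misspecification. We know of no earlier lower bound for general aggregation rules in this model.

Our tools come from estimation under communication constraints. Zhang and Berger~\cite{ZB} and Hadar et al.~\cite{HLPS} study estimation of a correlation from compressed data, and~\cite{Rag,WMD} study regression from compressed responses. Barnes, Han, and \"Ozg\"ur~\cite{BHO} and Barnes and \"Ozg\"ur~\cite{BO} bound Fisher information by message length and by mutual information. Applied to the whole label matrix, such a bound loses a factor $n$. We avoid this by decomposing the information first and then using the argument of~\cite{BO} on each row. Our constructions combine Wyner--Ziv coding~\cite{WZ,Yam}, information embedding~\cite{BCW}, and periodic quantization~\cite{Bou}.

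Finite-sample rates of the form $N_0$, with the signal strength in place of $\sqrt m$, are known for single-label logistic and probit models~\cite{HM,KG,CLM}. Here the rule, and with it the law of the observed labels, is arbitrary.

\paragraph{Notation.}
We set $h(x)=\log2$ for $x\ge\frac12$. Then $h$ is concave, nondecreasing, and subadditive, and $h(x)\le2\sqrt x$. We write $H$ and $I$ for entropy and mutual information, and $\phi,\Phi$ for the standard normal density and distribution function. Positive constants $c,C$ may change between occurrences.

\section{The well-specified logistic model}\label{sec:logistic}

In this section all links equal $\sigma\lr$. We work under the two assumptions of~\cite[Theorem~3]{CAD}.

\begin{assumption}\label{as:ind}
$X=Zu\opt+W$, where $Z$ and $W$ are independent and centered, and $X$ has nonsingular covariance.
\end{assumption}

\begin{assumption}\label{as:margin}
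For some $\beta,c_Z>0$, $|Z|$ has a density $p_Z$ such that $z^{1-\beta}p_Z(z)$ is bounded and tends to $c_Z$ as $z\downarrow0$.
\end{assumption}

Classification depends on the directions orthogonal to $u\opt$, so fix $w\perp u\opt$ with $\var\ip wX=1$. Put $v(z)=(\sigma\lr)'(tz)$. In direction $w$, the full labels have information $m\E v(Z)$ per example, and majority vote has information
\begin{equation}\label{eq:Bm}
B_m=(1+o(1))\,m^{1-\beta/2}\,\frac{2^\beta c_Z}{4t^\beta}\int_0^\infty\frac{s^{\beta-1}\phi(s)^2}{\Phi(s)\Phi(-s)}\,ds
\end{equation}
as $m\to\infty$.\footnote{This is the formula of~\cite[Theorem~3]{CAD}, apart from a factor $2^{\beta-1}$ that appears to be lost there in a change of variables. Appendix~\ref{app:logistic} rederives it.} We begin with a simple bound.

\begin{proposition}\label{prop:simple}
Under Assumption~\ref{as:ind}, for all $n$ and $m$ and every rule,
\[
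\frac1n w^\top\fisher_Aw\le\min\Big\{\frac m2h(\err(A)),\ B_m+\frac m2h(\dis(A))\Big\}.
\]
\end{proposition}

So labels whose error tends to zero carry information $o(m)$. For the exact tradeoff, given a weight $V\ge0$ with $\E V(Z)<\infty$, define
\begin{equation}\label{eq:G}
G_V(R)=\sup\Big\{\E\big[v(Z)V(Z)(1-e^{-2r(Z)})\big]:\ r\ge0,\ \E r(Z)\le R\Big\}.
\end{equation}
This is a reverse water-filling problem. If $R>0$ and $\E[vV]>0$, a Lagrange multiplier gives
\[
G_V(R)=\E(vV-\lambda)_+,\qquad\text{where $\lambda>0$ solves }\ \tfrac12\E\log_+(vV/\lambda)=R.
\]
Write $G$ for $G_V$ with $V\equiv1$.

\begin{theorem}\label{thm:logistic}
Let Assumptions~\ref{as:ind} and~\ref{as:margin} hold. As $m\to\infty$, uniformly in $\delta\in[0,\frac12]$,
\[
J_w\mv(m,\delta)=(1+o(1))\big[B_m+mG(h(\delta))\big].
\]
If $Z$ is symmetric, then $Y^\circ=Y^+$ and the same formula holds for $J_w(m,\delta)$. Moreover $G(R)\sim R/2$ as $R\downarrow0$, so the right side has order $m^{1-\beta/2}+mh(\delta)$.
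\end{theorem}

See Appendix~\ref{app:logistic} for the proof. For fixed $\delta$, the best efficiency relative to the full labels tends to $G(h(\delta))/\E v(Z)$, which is less than one even for $\delta=\frac12$. As $t\downarrow0$ this limit approaches $1-e^{-2h(\delta)}\le\frac34$.

A rule may make the examples dependent, so the usual meaning of Fisher information needs to be checked. For Gaussian covariates the law of $(\bZ,\bY)$ does not depend on $u\opt$, and $J=J_w(m,\delta)$ depends on neither $u\opt$ nor $w$.

\begin{corollary}\label{cor:gauss}
Let $X\sim\normal(0,I_d)$, let $t$ be known, and fix $m,d,\delta$. Every sequence of rules with $\exc\le\delta$ and estimators $\hat u_n(\bX,A)$ satisfies
\[
\liminf_n\ n\sup_{u\opt}\E\|\hat u_n-u\opt\|^2\ge\frac{d-1}{t^2J}.
\]
For each $\eta>0$ there are such rules and estimators, and $r\le(1+\eta)/(t^2J)$, for which $\sqrt n(\hat u_n-u\opt)\rightsquigarrow\normal(0,r(I_d-u\opt{u\opt}^\top))$ for every $u\opt$.
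\end{corollary}

\section{General covariates and distinct labelers}\label{sec:master}

We now drop Assumptions~\ref{as:ind} and~\ref{as:margin}, and let skill vary as in the crowdsourcing model of~\cite{CAD}.

\begin{assumption}\label{as:crowd}
$\sigma_j(s)=\sigma\lr(\alpha_js)$ with $\alpha_j\in[0,L]$. The empirical law of $\alpha_1,\dots,\alpha_m$ converges weakly to the law of a variable $\alpha$ with $\P(\alpha>0)>0$.
\end{assumption}

In~\eqref{eq:G} we now take $v(z)=\E[\alpha^2(\sigma\lr)'(\alpha tz)]$. For any $w\in\R^d$, let
\[
\mu_w(z)=\E[\ip wX\mid Z=z],\qquad V_w(z)=\var(\ip wX\mid Z=z).
\]
The full labels have information $m\,\E[v\mu_w^2+vV_w]+o(m)$ per example. Our master result, proved in Appendix~\ref{app:master}, says how much of it can survive aggregation.

\begin{theorem}\label{thm:master}
Under Assumption~\ref{as:crowd}, for every $w\in\R^d$ and uniformly in $\delta\in(0,\frac12]$,
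\[
\lim_{m\to\infty}\frac{J_w(m,\delta)}m=\lim_{m\to\infty}\frac{J\mv_w(m,\delta)}m=\E[v(Z)\mu_w(Z)^2]+G_{V_w}(h(\delta)).
\]
\end{theorem}

Unless $V_w(Z)=0$ almost surely, the loss per label is $\E\min\{\lambda,vV_w\}>0$. The first term costs almost no accuracy, because the histogram of the rows $Y_i$ carries it and can be encoded with $o(n)$ flips. In particular, the information in direction $u\opt$, which governs calibration, can be asymptotically retained in full. Under majority vote it tends to zero~\cite[Theorem~3]{CAD}. The theorem also identifies the hypothesis behind Proposition~\ref{prop:simple}: vanishing label error forces information $o(m)$ in direction $w$ if and only if $\mu_w(Z)=0$ almost surely.

\section{Fundamental limits in finite samples}\label{sec:finite}

Let $X\sim\normal(0,I_d)$, and absorb $t$ into the links so that $\theta\opt=u\opt$. The links are known and need not be logistic or equal.

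\begin{assumption}\label{as:slope}
$\frac1m\sum_j\sigma_j'(z)\ge1/L$ for $|z|\le1$.
\end{assumption}

An estimator \emph{succeeds} if $\P(\|\hat u-u\opt\|\le\eps)\ge\frac34$ for every unit vector $u\opt$. Let $n\opt(\eps,\delta)$ be the least $n$ for which some rule with $\exc\le\delta$ admits a successful estimator. Define
\[
N_0=\frac d{\sqrt m\,\eps^2}+\frac d\eps,\qquad
N_\delta=\frac1\delta+\frac d{h(\delta)}\left[\frac1{m\eps^2}+\log\Big(2+\frac{h(\delta)}\eps\Big)\right]\quad(\delta>0).
\]

\begin{theorem}\label{thm:finite}
Let Assumption~\ref{as:slope} hold. There is a numerical $\eps_0>0$ such that the following hold for all $d\ge2$, $m\ge1$, $\delta\in[0,\frac12]$, and $\eps\in(0,\eps_0]$, with constants depending only on $L$.
\begin{enumerate}
\item[(a)] $n\opt(\eps,\delta)\asymp\min\{N_0,N_\delta\}$.
\item[(b)] With majority votes, order $N_0$ examples are necessary and sufficient. The estimator uses the links only through $m$ and $L$.
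\item[(c)] With all labels, order $d/(m\eps^2)+d$ examples suffice.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:finite}. To illustrate, take $\eps=m^{-1/2}$. The full labels need $O(d)$ examples, the most accurate aggregated labels need order $d\sqrt m$, and the most informative ones need order $d\log m$.

\section{Discussion}

In this model, more elaborate cleaning cannot replace the raw labels. The rules that attain our bounds corrupt labels on purpose in order to encode what the votes were. They establish sharpness and are not practical proposals.

Some limits of the results should be stated. Theorem~\ref{thm:master} concerns Fisher information at a point, and we prove matching statements about risk only for Gaussian covariates. The estimators in Theorem~\ref{thm:finite}(a) and~(b) search over a net, and we do not track the dependence of the constants on the signal strength.

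\appendix

\section{Technical lemmas}\label{app:tech}

A \emph{statistic} is a finite-valued, possibly randomized function of $\bY$. For a statistic $A$, define the score of row $i$ and its projection by
\[
\xi_i=\sum_j\frac{\sigma_j'}{\sigma_j(1-\sigma_j)}(tZ_i)\,\big(\ind{Y_{ij}=1}-\sigma_j(tZ_i)\big),\qquad
\Delta_i=\E[\xi_i\mid A,\bZ].
\]

\subsection{Bounding the information}

\begin{lemma}\label{lem:decomp}
For every statistic $A$ and every $w$,
\[
w^\top\fisher_Aw=\E\Big(\sum_i\mu_w(Z_i)\Delta_i\Big)^2+\sum_i\E[V_w(Z_i)\Delta_i^2].
\]
\end{lemma}

\begin{proof}
Differentiate the finite sum $\P_\theta(A=a\mid\bX)=\sum_{\mathbf y}\P(A=a\mid\bY=\mathbf y)\P_\theta(\bY=\mathbf y\mid\bX)$. The score of $(\bX,A)$ is then $\sum_iX_i\E[\xi_i\mid A,\bX]$. Since $(\bY,A)$ is independent of $\bX$ given $\bZ$, this equals $\sum_iX_i\Delta_i$. For the same reason, given $(A,\bZ)$ the variables $\ip w{X_i}$ are independent, with means $\mu_w(Z_i)$ and variances $V_w(Z_i)$. Expand the square.
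\end{proof}

In Section~\ref{sec:logistic} we have $\mu_w=0$ and $V_w=1$, so $B_m=\E(\E[\xi_1\mid Y_1^+,Z_1])^2$.

\begin{lemma}\label{lem:entropy}
Every statistic satisfies $\sum_i\E\Delta_i^2\le\frac12L^2mH(A\mid\bZ)$. If all links equal $\sigma\lr$, then also $\sum_i\E\Delta_i^2\le nB_m+\frac m2H(A\mid\bZ,\bY^+)$.
\end{lemma}

\begin{proof}
Let $D$ be $\bZ$ or $(\bZ,\bY^+)$. The rows are independent given $D$, so
\begin{equation}\label{eq:chain}
\sum_iI(Y_i;A\mid D)\le I(\bY;A\mid D)\le H(A\mid D).
\end{equation}
If $\xi_i-\E[\xi_i\mid D]$ is $s^2$-sub-Gaussian given $D$, the Donsker--Varadhan inequality gives
\[
\E\big(\E[\xi_i\mid A,D]-\E[\xi_i\mid D]\big)^2\le2s^2I(Y_i;A\mid D).
\]
By Jensen's inequality and orthogonality, $\E\Delta_i^2\le\E(\E[\xi_i\mid D])^2+2s^2I(Y_i;A\mid D)$. For $D=\bZ$, Hoeffding's lemma gives $s^2=L^2m/4$, which proves the first claim.

For the second we need $s^2=m/4$ for a binomial variable $S$ conditioned on a half-line. Exponential tilts preserve this family, so it suffices to bound the variance of each member by $m/4$. By symmetry consider the law $\pi$ of $\mathsf{Binomial}(m,p)$ given $S\ge k$, whose mean $\bar s$ is at least $\max\{k,mp\}$. For $s>k$ we have $s(1-p)\pi(s)=(m-s+1)p\,\pi(s-1)$. Therefore
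\begin{align*}
\var(S)&=\E\big[(S(1-p)-(m-S)p)(S-\bar s)\big]\\
&=p(m-\bar s)+k(1-p)\pi(k)(k-\bar s)\le mp(1-p).\qedhere
\end{align*}
\end{proof}

Proposition~\ref{prop:simple} follows, because subadditivity of entropy and concavity of $h$ give $H(A\mid\bZ)\le nh(\err(A))$ and $H(A\mid\bZ,\bY^+)\le nh(\dis(A))$.

\subsection{Embedding a message in the labels}

\begin{lemma}\label{lem:embed}
Fix $m$, $\delta\in(0,\frac12]$, and $\tau\ge0$. Let $F$ be $Y^+$ or $Y^\circ$, and suppose that $\varrho=\P(F\ne T\mid|Z|\ge\tau)<\frac12$ and
\[
0<R<\P(|Z|\ge\tau)\big[h(\delta+\varrho-2\delta\varrho)-h(\varrho)\big].
\]
Let $M_n$ be statistics taking at most $e^{nR}$ values for large $n$. Then there are rules $A$ that differ from $\bF$ in at most $\delta n$ places and satisfy $w^\top\fisher_Aw\ge w^\top\fisher_{(\bF,M_n)}w-o(n)$ for every $w$.
\end{lemma}

\begin{proof}
Choose $\delta'<\delta$ for which the bound on $R$ still holds. For each value of $M_n$, draw an independent codeword of $n$ i.i.d.\ Bernoulli$(\delta')$ entries. Flip $\bF$ on the support of the codeword of $M_n$, unless that support is larger than $\delta n$, which has probability $o(1)$.

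The chosen codeword is independent of the data, and the other codewords are independent of both. The products $A_iT_i$, erased when $|Z_i|<\tau$, are the output of a binary symmetric channel with crossover probability $\varrho$ and erasures. Its mutual information under this input exceeds $R$. By the random coding theorem~\cite[Section~7.7]{CT}, the decoding error averaged over codebooks tends to zero. Hence for some fixed codebooks, $(A,\bZ)$ determines $M_n$, and so $\bF$, with probability $1-o(1)$.

Let $U_n=n^{-1/2}\sum_i\ip w{X_i}\xi_i$ and $U_n'=\E[U_n\mid\bF,M_n,\bX]$. The summands of $U_n$ are i.i.d., centered, and square integrable, so $U_n^2$ and $U_n'^2$ are uniformly integrable. Evaluate $U_n'$ at the decoded value of $(\bF,M_n)$ and clip the result to $[-K,K]$. This gives a function of $(A,\bX)$ whose $L^2$ distance from $U_n'$ vanishes as $n\to\infty$ and then $K\to\infty$. The claim follows because $w^\top\fisher_Aw/n=\E U_n^2-\E\var(U_n\mid A,\bX)$ for every statistic.
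\end{proof}

\subsection{Choosing the message}

We use the direct half of the Wyner--Ziv theorem in the following form. Let $(S_i,Z_i)$ be i.i.d.\ with $S$ finite-valued, let $U$ be independent of $Z$ given $S$, and let $R>I(S;U\mid Z)$. For any integrable $V\ge0$, there are functions $M_n$ of $(S_i)_{i\le n}$ with at most $e^{nR}$ values such that
\begin{equation}\label{eq:wz}
\limsup_n\frac1n\sum_i\E[V(Z_i)\var(S_i\mid M_n,\bZ)]\le\E[V(Z)\var(S\mid U,Z)].
\end{equation}
For finite-valued $U$ and $Z$ this is~\cite{WZ,Yam}; the second reference allows the distortion to depend on $Z$. In general, quantize $U$ and $Z$ and replace $V$ by its conditional mean. As $S$ is finite-valued, both the distortion and $H(S\mid Z)-H(S\mid U,Z)$ converge under refinement, by martingale convergence.

\begin{lemma}\label{lem:message}
Let Assumption~\ref{as:crowd} hold. Fix $w$, an integrable $V\ge0$, and $R,\eta>0$. For all large $m$:
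\begin{enumerate}
\item[(i)] For every $n$, any statistic that determines the histogram of $Y_1,\dots,Y_n$ satisfies $\E(\sum_i\mu_w(Z_i)\Delta_i)^2\ge nm(\E[v\mu_w^2]-\eta)$.
\item[(ii)] There are $M_n$ with at most $e^{nR}$ values such that any statistics determining them satisfy $\liminf_n\frac1{nm}\sum_i\E[V(Z_i)\Delta_i^2]\ge G_V(R)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For one row let $S=\sum_j\alpha_j\ind{Y_j=1}$ and $p_m(z)=\E[S/m\mid Z=z]$, so that $\xi=S-mp_m(Z)$. Pointwise and boundedly, $p_m(z)\to p(z):=\E[\alpha\sigma\lr(\alpha tz)]$ and $\var(S\mid Z=z)/m\to v(z)$. For a polynomial $\psi$, Taylor's theorem and $\E[\xi^4\mid Z]\le Cm^2$ give
\begin{equation}\label{eq:taylor}
\Psi:=\sqrt m\big(\psi(S/m)-\E[\psi(S/m)\mid Z]\big)=\psi'(p_m(Z))\frac\xi{\sqrt m}+\rho,\qquad\E[\rho^2\mid Z]\le\frac{C_\psi}m.
\end{equation}
Since $p$ is bounded and strictly increasing, the functions $\psi'(p(Z))$ are dense among the functions of $Z$ in $L^2(v(Z)\,d\P)$.

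(i) The sum $\sum_i\Psi_i$ is a function of the histogram and $\bZ$. As a predictor of $m^{-1/2}\sum_i\mu_w(Z_i)\xi_i$, it has mean squared error
\[
n\,\E\big(\Psi-\mu_w(Z)\xi/\sqrt m\big)^2=n\big(\E[v\,(\psi'\circ p-\mu_w)^2]+o_m(1)\big).
\]
The conditional expectation does at least as well. Choose $\psi$ to make the right side small.

(ii) Let $U=\sqrt m\,\psi(S/m)+N$, with $N$ an independent standard normal, and put $r_\psi=\frac12\log(1+v\,(\psi'\circ p)^2)$. The Gaussian maximum entropy bound and~\eqref{eq:taylor} give $I(S;U\mid Z)\le\E r_\psi(Z)+o_m(1)$. Predicting $\xi$ linearly from $U$ given $Z$ shows that
\[
m^{-1}\E[V(Z)\var(S\mid U,Z)]\le\E[vVe^{-2r_\psi}]+o_m(1).
\]
Take a bounded $r$ with $\E r<R$ that nearly attains~\eqref{eq:G}, and let $\psi'\circ p$ approach $\sqrt{(e^{2r}-1)/v}$ in $L^2(v\,d\P)$. The map $y\mapsto\log(1+y^2)$ is Lipschitz, so $r_\psi\to r$ in $L^1$. By dominated convergence, $\E[vVe^{-2r_\psi}]\to\E[vVe^{-2r}]$. Now apply~\eqref{eq:wz}.
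\end{proof}

\section{Proof of Theorem~\ref{thm:master}}\label{app:master}

Write $V=V_w$. The function $G_V$ is concave and nondecreasing. It is continuous at zero because $G_V(R)\le\E[vV\ind{vV>K}]+2KR$ for every $K$. The law of large numbers and dominated convergence give $e_m\le e_m^+:=\P(Y^+\ne T)\to0$. Under either constraint on the rule, $\err(A)\le\delta+e_m^+$.

\paragraph{Upper bound.}
By Jensen's inequality, the first term in Lemma~\ref{lem:decomp} is at most $n\E[\mu_w(Z)^2\xi^2]=nm(\E[v\mu_w^2]+o(1))$.

For the second, use the randomized quantile transform to construct from $(\xi_i,Z_i)$ a variable $\Gamma_i$ with law $\normal(0,v(Z_i))$ given $Z_i$. The central limit theorem and convergence of variances show that
\[
\rho_m(z):=\E[(\Gamma_i-\xi_i/\sqrt m)^2\mid Z_i=z]\to0
\]
pointwise and boundedly. Let $r_i(z)=I(Y_i;A,\bZ_{-i}\mid Z_i=z)$. The Gaussian rate-distortion bound~\cite[Section~10.3]{CT} and data processing give
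\[
\E\big[(\E[\Gamma_i\mid A,\bZ])^2\mid Z_i=z\big]\le v(z)(1-e^{-2r_i(z)}).
\]
By~\eqref{eq:chain}, $\frac1n\sum_i\E r_i(Z)\le H(A\mid\bZ)/n\le h(\delta+e_m^+)$. Concavity of $1-e^{-2r}$ and Minkowski's inequality now yield
\[
\Big(\frac1{nm}\sum_i\E[V(Z_i)\Delta_i^2]\Big)^{1/2}\le G_V(h(\delta+e_m^+))^{1/2}+\big(\E[V(Z)\rho_m(Z)]\big)^{1/2}.
\]
This proves the upper bound, uniformly in $n$, $A$, and $\delta$.

\paragraph{Lower bound.}
Use Lemma~\ref{lem:embed} with $\tau=0$, taking $F=Y^\circ$ for $J_w$ and $F=Y^+$ for $J_w\mv$. The resulting rules meet the respective constraints, by~\eqref{eq:exc}. The histogram has at most $(n+1)^{2^m}=e^{o(n)}$ values, so it can be embedded for every $\delta>0$ as soon as $e_m^+<\frac12$. Lemma~\ref{lem:message}(i) then gives the lower bound $\E[v\mu_w^2]-o(1)$, uniformly in $\delta>0$.

For fixed $\delta$ and $R<h(\delta)$, and for large $m$, we can also embed the message of Lemma~\ref{lem:message}(ii). This adds $G_V(R)-o(1)$. Let $R\uparrow h(\delta)$. Uniformity follows from the previous paragraph, monotonicity in $\delta$, and continuity of $G_V\circ h$.\qed

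\section{Proofs for the logistic model}\label{app:logistic}

\subsection{Proof of Theorem~\ref{thm:logistic}}

Constants may depend on $t$ and the law of $Z$. Let $x_i=m^{-1/2}\sum_jY_{ij}$. For each $a\ge0$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\P(T_ix_i\le a\mid Z_i=z)\le C_ae^{-cm\min\{z^2,1\}}.
\end{equation}

\paragraph{The behavior of $B_m$ and $G$.}
We have $B_m=\E b_m(Z)$, where
\[
b_m(z)=\frac{(\E[\xi\ind{Y^+=1}\mid Z=z])^2}{\var(\ind{Y^+=1}\mid Z=z)}.
\]
Lemma~\ref{lem:entropy}, applied to one row given $Z=z$, and~\eqref{eq:hoeff} show that $b_m(z)\le Cme^{-cm\min\{z^2,1\}}$. At $z=\pm2s/(t\sqrt m)$, the central limit theorem gives $b_m(z)/m\to\phi(s)^2/(4\Phi(s)\Phi(-s))$. Dominated convergence yields~\eqref{eq:Bm}.

Since $v\le\frac14$, we have $G(R)\le R/2$. Let $V(z)=\ind{|z|\ge\tau}$ and $P_\tau=\P(\tau\le|Z|\le2\tau)$, which is positive for small $\tau$. Taking $r=R/P_\tau$ on this event and zero elsewhere gives $G_V(R)\ge v(2\tau)P_\tau(1-e^{-2R/P_\tau})$. So for each $\eta>0$ there are $\tau,R_0>0$ with
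\begin{equation}\label{eq:smallR}
\P(|Z|<\tau)\le\eta,\qquad G(R)\ge G_V(R)\ge(1-\eta)R/2\quad(R\le R_0).
\end{equation}
Thus $G(R)\sim R/2$.

To prove uniformity it suffices to treat convergent sequences $\delta=\delta_m$. If the limit is positive, apply Theorem~\ref{thm:master} and $B_m=o(m)$. From now on $\delta\to0$, and the target is $B_m+mh(\delta)/2$.

\paragraph{Lower bound.}
If $\delta<m^{-\beta}$, then $mh(\delta)=o(B_m)$ and majority vote suffices. Otherwise take $\tau,R_0,V$ from~\eqref{eq:smallR}. By~\eqref{eq:hoeff}, $\varrho=\P(Y^+\ne T\mid|Z|\ge\tau)$ is exponentially small in $m$, so $h(\varrho)=o(h(\delta))$. For large $m$, Lemma~\ref{lem:embed} therefore allows the rate $R=(1-2\eta)h(\delta)\le R_0$.

Let $M_n$ be the message of Lemma~\ref{lem:message}(ii) for the first $\lfloor nR/R_0\rfloor$ rows, with rate $R_0$, weight $V$, and tolerance $\eta R_0/2$. For the statistic $(\bY^+,M_n)$, split $\E\Delta_i^2$ according to whether $|Z_i|<\tau$. Use $Y_i^+$ and Jensen's inequality on the first part, and $M_n$ on the second. This gives
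\[
J_w\mv(m,\delta)\ge\E[b_m(Z)\ind{|Z|<\tau}]+(1-2\eta)^2mh(\delta)/2.
\]
The first term is $(1-o(1))B_m$. Together with Proposition~\ref{prop:simple}, this proves the formula for $J_w\mv$.

\paragraph{Excess error for symmetric $Z$.}
A row has likelihood $e^{tz\sqrt m\,x/2}(2\cosh(tz/2))^{-m}$. Hence $g(Y_i)=g_m(x_i)$, where
\[
g_m(x)=\frac{\int_0^\infty\sinh(xs)\pi_m(s)\,ds}{\int_0^\infty\cosh(xs)\pi_m(s)\,ds},\qquad
\pi_m(s)=\frac{(t\sqrt m/2)^{\beta-1}p_Z(2s/(t\sqrt m))}{\cosh(s/\sqrt m)^m}.
\]
So $Y^\circ=Y^+$ and $J_w\ge J_w\mv$. The function $g_m$ is odd, and it is nondecreasing because the likelihood ratio is monotone.

We have $\pi_m(s)\to c_Zs^{\beta-1}e^{-s^2/2}$. Since $\cosh(s/\sqrt m)^m$ increases with $m$, both integrands are eventually dominated by $Cs^{\beta-1}e^{|x|s}\cosh(s/\sqrt{m_0})^{-m_0}$, for a fixed $m_0>x^2$. Therefore $g_m\to g_\infty$ pointwise, where $g_\infty(x)>0$ for $x>0$ and $g_\infty(x)\to1$ as $x\to\infty$.

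Fix $\eta\in(0,1)$ and $a_1$ with $g_\infty(a_1)>1-\eta$, and let $0<a_0<a_1$. For a rule with $\exc\le\delta$, split
\[
f(z)=\frac1n\sum_i\P(A_i\ne Y_i^+\mid Z_i=z)=f_1(z)+f_2(z)+f_3(z)
\]
according to the events $|x_i|\ge a_1$, $a_0\le|x_i|<a_1$, and $|x_i|<a_0$. Then $H(A\mid\bZ,\bY^+)\le n\E h(f(Z))$. For large $m$, \eqref{eq:exc} gives $\E f_1\le\delta/(1-\eta)$ and $\E f_2\le2\delta/g_\infty(a_0)$. In particular $\E h(f_1)\le h(\delta)/(1-\eta)$.

By~\eqref{eq:hoeff}, $h(y)\le2\sqrt y$, and Assumption~\ref{as:margin}, there is $K$, not depending on $a_0$, such that for large $m$
\[
\E[h(f_2+f_3)\ind{|Z|>K/\sqrt m}]\le\eta m^{-\beta/2}.
\]
For $|z|\le K/\sqrt m$, the Berry--Esseen theorem gives $f_3(z)\le a_0+o(1)$. Also $h(y)\le\lambda y+e^{-\lambda}$ for all $\lambda\ge0$. Hence
\[
\E[h(f_2+f_3)\ind{|Z|\le K/\sqrt m}]\le\frac{2\lambda\delta}{g_\infty(a_0)}+CK^\beta m^{-\beta/2}\big(\lambda a_0+e^{-\lambda}+o(1)\big).
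\]
Choose $\lambda$ large and then $a_0$ small, so that the last term is eventually at most $\eta m^{-\beta/2}$. Since $\delta=o(h(\delta))$ and $\eta$ is arbitrary,
\[
H(A\mid\bZ,\bY^+)/n\le(1+o(1))h(\delta)+o(m^{-\beta/2}),
\]
uniformly over $n$ and the rule. Lemma~\ref{lem:entropy} completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:gauss}}

Write $u(\zeta)=(\sqrt{1-\|\zeta\|^2},\zeta)$ for $\|\zeta\|\le\eta<1$. Each $\partial_ku$ is orthogonal to $u$ and has squared norm at most $1/(1-\eta^2)$. So the information for $\zeta_k$ is at most $nt^2J/(1-\eta^2)$. Apply the van Trees inequality to each coordinate with a fixed smooth product prior, and let $n\to\infty$ and then $\eta\to0$.

For attainment, choose a rule on some fixed number of rows whose information per row is close to $J$. Use majority vote on a small fixed fraction of the sample, and apply the chosen rule to independent blocks of the rest. The excess error is at most $\delta$. Since $\E[Y^+X]$ is a positive multiple of $u\opt$, the first part gives a $\sqrt n$-consistent estimator. The blocks are i.i.d., with nonsingular isotropic information on the tangent space. The first three derivatives of their log-likelihood are bounded by polynomials in the covariates. The one-step estimator~\cite[Section~5.7]{vdV} is therefore asymptotically normal with covariance equal to the inverse information.\qed

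\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Constants now depend only on $L$, and we write $u=u\opt$. Let $\nu_j=2\sigma_j-1$, $\nu=\frac1m\sum_j\nu_j$, and $\bar Y_i=\frac1m\sum_jY_{ij}$. The function $\nu$ is odd, $0\le\nu_j'\le L/2$, and $\nu'\ge2/L$ on $[-1,1]$. Given $Z_i$, the variable $\bar Y_i-\nu(Z_i)$ is centered and $1/m$-sub-Gaussian.

\begin{lemma}\label{lem:base}
There is a function $q(z)=Ce^{-cm\min\{z^2,1\}}$ that bounds both $\P(Y^+\ne T\mid Z=z)$ and $\P(Tg(Y)<\frac12\mid Z=z)$. For $F\in\{Y^+,Y^\circ\}$, the function $f(z)=\E[F\mid Z=z]$ is nondecreasing, and $f(a)-f(-a)\ge c$ for $a=C/\sqrt m$.
\end{lemma}

\begin{proof}
The bound for $Y^+$ is Hoeffding's inequality. Changing $y_j$ from $-1$ to $1$ multiplies the likelihood by $\sigma_j(z)/\sigma_j(-z)$, which is at least one for $z>0$ and at most one for $z<0$. So $g$ is nondecreasing in each coordinate. It follows that $f$ is nondecreasing, and that the probability of $E=\{g(Y)<\frac12\}$ given $Z=z$ is nonincreasing.

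By this monotonicity and symmetry, it suffices to treat $m^{-1/2}\le z\le1$. Put $s=z/(2L)$. On $E$ we have $\P(Z<0\mid Y)>\frac14$, so
\[
\P(E,\bar Y\ge s)\le4\P(Z<0,\bar Y\ge s)\le4\E e^{-m(s+|\nu(Z)|)^2/2}\le Cm^{-1/2}e^{-ms^2/2}.
\]
For $Z\in[z/2,z]$ we have $\nu(Z)\ge2s$, and hence $\P(\bar Y<s\mid Z)\le e^{-ms^2/2}$. Therefore
\[
\P(E\mid Z=z)\le\P(E\mid Z\in[z/2,z])\le\Big(1+\frac C{z\sqrt m}\Big)e^{-ms^2/2},
\]
as required.

For $m$ larger than a constant, the last claim follows by choosing $a$ with $q(a)\le\frac14$. For bounded $m$ and $|z|\le1$, each vote is pivotal for the majority with probability at least $c$, so $f'\ge c$ there when $F=Y^+$. Thus $\E[TY^\circ]\ge\E[TY^+]\ge c$. Now use $\E[TF]\le\frac12(f(a)-f(-a))+\P(|Z|>a)$ with $a$ a large constant.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
Let $E_i$ be events determined by $(\bY,A)$, with average probability $\gamma$, such that $\P(A_i\ne T_i,E_i^c\mid Z_i)\le q(Z_i)$. Let $\kappa\le1$ satisfy $m^{-1/2}+h(\gamma)\le3\kappa$. If some estimator has $\P(\|\hat u-u\|\le\eps)\ge\frac12$ for all $u$, then
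\[
n\ge c\Lambda(\kappa),\qquad\Lambda(\kappa):=\frac d{m\kappa\eps^2}+\frac{d\log(2+\kappa/\eps)}{\kappa+\eps}.
\]
\end{lemma}

\begin{proof}
Let $k=d-1$. If a prior on $u$ gives mass at most $\pi$ to every ball of radius $\eps$, Fano's inequality gives
\begin{equation}\label{eq:fano}
I(u;A\mid\bX)\ge\tfrac12\log(1/\pi)-\log2.
\end{equation}

\emph{First term.} We have $H(A\mid\bZ)\le n(\E h(q(Z))+h(\gamma))\le Cn\kappa$. By Lemmas~\ref{lem:decomp} and~\ref{lem:entropy}, at every $u$ the information in each unit direction orthogonal to $u$ is at most $Cnm\kappa$.

Let $u=(1,\zeta)/\|(1,\zeta)\|$, where $\zeta\sim\normal(0,s^2I_k)$ and $s=K\eps/\sqrt k$. This map is $1$-Lipschitz. Following~\cite{ALPC}, apply the Gaussian logarithmic Sobolev inequality $\mathrm{Ent}(p)\le\frac{s^2}2\E[\|\nabla p\|^2/p]$ to $p(\zeta)=\P_\zeta(A=a\mid\bX)$. Summing over $a$ and averaging over $\bX$ gives
\[
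I(u;A\mid\bX)\le CK^2\eps^2nm\kappa.
\]
On $\|\zeta\|\le1$ the inverse map is $2$-Lipschitz. Bound the Gaussian density by its maximum there, and use Markov's inequality for $\|\zeta\|^k$ elsewhere. With numerical constants, this gives $\pi\le(C/K)^k+(CK\eps)^k$, which is at most $16^{-k}$ for $K$ large and $\eps_0$ small. Then~\eqref{eq:fano} gives $n\ge cd/(m\kappa\eps^2)$.

\emph{Second term.} Let $r=16\eps+\kappa/4\le\frac12$, and let $u=(\sqrt{1-\|\zeta\|^2},\zeta)$ with $\zeta$ uniform on the ball of radius $r$. Then $\pi\le(\eps/r)^k$, so the right side of~\eqref{eq:fano} is at least $\frac k4\log(r/\eps)$. Given $u$ and the first coordinate $X_{i1}=x$, we have $Z_i\sim\normal(u_1x,\|\zeta\|^2)$ with $u_1\ge\frac56$. Splitting on whether $Z_i\sgn(x)\ge|x|/2$ gives
\[
\P(A_i\ne\sgn(x)\mid X_{i1}=x)\le e^{-x^2/(18r^2)}+q(x/2)+\P(E_i\mid X_{i1}=x).
\]
Consequently
\[
I(u;A\mid\bX)\le\sum_iH(A_i\mid X_{i1})\le Cn\big(r+m^{-1/2}+h(\gamma)\big)\le Cn(\eps+\kappa),
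\]
which gives the second term.
\end{proof}

If $m^{-1/2}\le\kappa\le\max\{m^{-1/2},\eps\}$, then $\Lambda(\kappa)\ge cN_0$: use the first term when $\eps\le m^{-1/2}$ and the second otherwise. Taking $E_i=\emptyset$ gives the lower bound in~(b).

For~(a), take $E_i=\{A_i\ne Y_i^\circ,\ |g(Y_i)|\ge\frac12\}$. Then $\gamma\le2\delta$ by~\eqref{eq:exc}. By Lemma~\ref{lem:base}, Lemma~\ref{lem:lower} applies with $\kappa=\max\{m^{-1/2},h(\delta)\}$. There are three cases.
\begin{itemize}
\item If $h(\delta)<\max\{m^{-1/2},\eps\}$, we obtain $n\ge cN_0$.
\item If $n\delta\le\frac18$, reset $A_i$ to $Y_i^\circ$ on each $E_i$. This changes $A$ with probability at most $\frac14$, so the same estimator is accurate with probability at least $\frac12$. The new rule has $\gamma=0$, and again $n\ge cN_0$.
\item Otherwise $n>1/(8\delta)$ and $\kappa=h(\delta)\ge\eps$, so $n\ge cN_\delta$.
\end{itemize}

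\subsection{An estimator on a net}

For a unit vector $u'$ with $\|u'-u\|=r$, let $Z'=\ip{u'}X$. For functions $f,\tilde f:\R\to\mathbb C$, put
\[
D_{f,\tilde f}(r)=\mathrm{Re}\,\E\big[\overline{(f(Z)-f(Z'))}\,(\tilde f(Z)-\tilde f(Z'))\big].
\]
The variables $Z'-Z\sim\normal(0,r^2)$ and $(Z+Z')/2\sim\normal(0,1-r^2/4)$ are independent. In particular, for $r\le1$,
\begin{equation}\label{eq:density}
(Z,Z'-Z)\text{ has density at least $c/r$ on }[-C,C]\times[0,r].
\end{equation}

\begin{lemma}\label{lem:net}
Let $(X_i,b_i)_{i\le k}$ be i.i.d., with $|b_i|\le2$ and $\E[b_i\mid X_i]=f(Z_i)$. Let $\tilde f$ be known, with $|\tilde f|\le1$, and let $u$ lie in a known subset of the sphere of diameter at most $\bar r$. Suppose that $D_{f,\tilde f}\asymp\varphi$ and $D_{\tilde f,\tilde f}\le C\varphi$ on $[0,\bar r]$, where $\varphi$ is nondecreasing and $\varphi(\eta\eps)\le\eta\varphi(\eps)$ for $\eta\le1$. If
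\[
k\varphi(r)\ge C'd\log(2r/\eps)\qquad(\eps\le r\le\bar r)
\]
for a large enough $C'$, then some estimator depending only on the known quantities is within $\eps$ of $u$ with probability at least $0.95$.
\end{lemma}

\begin{proof}
Maximize $\mathrm{Re}\sum_i\bar b_i\tilde f(\ip{u'}{X_i})$ over $u'$ in a maximal $\eta\eps$-separated subset of the known set. By exchangeability of $(Z,Z')$, the mean of a summand at $u'$ is smaller than at $u$ by $D_{f,\tilde f}(r)/2$. Let $u_0$ be a net point within $\eta\eps$ of $u$, where $\eta$ is a small constant.

If $r\ge\eps$, the difference between the summands at $u_0$ and $u'$ has mean at least $c\varphi(r)$, second moment at most $C\varphi(r)$, and absolute value at most $4$. By Bernstein's inequality, $u'$ is selected with probability at most $e^{-ck\varphi(r)}$. At most $(2^{j+3}/\eta)^d$ net points have $r\in(2^j\eps,2^{j+1}\eps]$. Sum over $j\ge0$.
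\end{proof}

\subsection{The upper bound $N_0$}\label{app:N0}

Let $b_i$ be $Y_i^+$ or $Y_i^\circ$, take $f$ and $a$ from Lemma~\ref{lem:base}, and let $\tilde f(z)$ be $z/(2a)$ clipped to $[-1,1]$. We verify Lemma~\ref{lem:net} with $\varphi(r)=\min\{r,\sqrt m\,r^2\}$ and $\bar r=2$.

Let $r\le1$. Any nondecreasing $f$ with $|f|\le1$ has $\int|f(z+s)-f(z)|\,dz\le2|s|$. Integrating first over $(Z+Z')/2$, we find that both $D_{f,\tilde f}(r)$ and $D_{\tilde f,\tilde f}(r)$ are at most
\[
C\,\E\big[|Z'-Z|\min\{1,|Z'-Z|/a\}\big]\le C\varphi(r).
\]
For $0\le s\le r$ and $z\in[-a-s,a]$ we have $\tilde f(z+s)-\tilde f(z)\ge\min\{s,a\}/(2a)$. Also
\[
\int_{-a-s}^a(f(z+s)-f(z))\,dz\ge s(f(a)-f(-a))\ge cs.
\]
The integrand defining $D_{f,\tilde f}$ is nonnegative, so~\eqref{eq:density} gives $D_{f,\tilde f}(r)\ge c\varphi(r)$.

The bounds extend to $r\le2$ because $D_{f,\tilde f}$ and $D_{\tilde f,\tilde f}$ are bounded and $D_{f,\tilde f}$ is nondecreasing. Indeed, the derivative of $\E[f(Z)\tilde f(Z')]$ in the correlation is $\E[f'(Z)\tilde f'(Z')]\ge0$. Finally, $\varphi(r)\ge(r/\eps)\varphi(\eps)$ for $r\ge\eps$, so $Cd/\varphi(\eps)\asymp N_0$ examples suffice, for any $\eps\le1$. This completes~(b). Since $\exc(Y^\circ)=0$, it also gives $n\opt\le CN_0$.

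\subsection{The upper bound $N_\delta$}

We may assume $\delta\le\delta_0$ for a small constant $\delta_0$, since replacing $\delta$ by $\min\{\delta,\delta_0\}$ changes $N_\delta$ by a bounded factor. We may also assume $r_0:=h(\delta)\ge\max\{m^{-1/2},\eps\}$, since otherwise $N_0\le CN_\delta$. Take $n\ge CN_\delta$ divisible by three, and split the rows into three equal groups. The rule publishes $Y_i^\circ$, except for some flips in the third group.

\paragraph{A pilot estimate.}
Since $r_0\ge m^{-1/2}$ and $n\ge Cd/r_0$, Appendix~\ref{app:N0} applied to the first group gives $\tilde u$ with $\|\tilde u-u\|\le r_0$, with probability at least $0.95$.

\paragraph{The message.}
Let $\omega=\min\{\sqrt m,1/\eps\}$ and $\vartheta=\omega/m\le m^{-1/2}$. For each of $k$ rows in the second group, the rule draws two random signs with means $\cos(\omega\bar Y_i)$ and $\sin(\omega\bar Y_i)$. Let these be the real and imaginary parts of $b_i$. Then
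\[
f(z)=\E[b_i\mid Z_i=z]=\prod_j\big(\cos\vartheta+\mathrm i\,\nu_j(z)\sin\vartheta\big).
\]
We have $|f'|\le L\omega/2$ and $\frac12\le\cos^m\vartheta\le|f|\le1$. The argument $\chi(z)=\sum_j\arctan(\nu_j(z)\tan\vartheta)$ satisfies $\chi'\asymp\omega$ on $[-1,1]$, and $|f(z)-f(z')|^2\ge\sin^2((\chi(z)-\chi(z'))/2)$. For $r\le1$, apply~\eqref{eq:density} with $z\in[-1,0]$ and change variables to $y=\chi(z+s)-\chi(z)$:
\[
D_{f,f}(r)\ge\frac c{\omega r}\int_0^{c\omega r}\sin^2(y/2)\,dy\ge c\min\{1,\omega^2r^2\}.
\]
The bounds on $|f|$ and $|f'|$ give the reverse inequality.

Apply Lemma~\ref{lem:net} with $\tilde f=f$ and $\varphi(r)=\min\{1,\omega^2r^2\}$, on the cap of radius $r_0$ about $\tilde u$. For $\eps\le r\le2r_0$,
\[
\log(2r/\eps)/\varphi(r)\le\log(4r_0/\eps)+(\omega\eps)^{-2}.
\]
So, given an accurate pilot, the $2k$ signs yield accuracy $\eps$ with probability at least $0.95$ once
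\begin{equation}\label{eq:k}
k\ge Cd\Big[\frac1{m\eps^2}+\log\Big(2+\frac{r_0}\eps\Big)\Big].
\end{equation}

\paragraph{Sending the message.}
Let $Q=\lceil\delta^{-1/2}\rceil\ge2^{10}$ and $\ell=\lfloor n/(3Q^2)\rfloor\asymp n\delta$. In the third group form $\ell$ blocks, each made of $Q$ cells of $Q$ rows. To send a symbol in $\{1,\dots,Q\}$ through a block, the rule flips the label of the row with the largest $|\bar Y_i|$ in the corresponding cell. Its excess error is at most $\ell/n\le\delta$. The learner looks for the unique row of the block with $A_i\ip{\tilde u}{X_i}\le-\frac12$.

This recovers the symbol if the chosen cell has a row with $|Z_i|\ge1$ and every row of the block satisfies
\[
|\bar Y_i-\nu(Z_i)|\le\frac1{4L},\qquad|\ip{\tilde u-u}{X_i}|\le\frac14,\qquad Y_i^\circ Z_i>-\frac14.
\]
Indeed, the flipped row then has $\nu(|Z_i|)\ge\nu(1)-1/(2L)$, so $|Z_i|\ge\frac34$ and $A_iZ_i\le-\frac34$, while every other row has $A_iZ_i>-\frac14$. Given the message and an accurate pilot, these conditions fail with probability at most
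\[
e^{-cQ}+CQ^2\big(e^{-cm}+e^{-c/r_0^2}\big).
\]
As $m\ge r_0^{-2}=h(\delta)^{-2}$, this is at most $0.01$ for small $\delta_0$. By Markov's inequality, at most $\ell/5$ symbols are wrong with probability at least $0.95$.

A greedy construction gives a code in $\{1,\dots,Q\}^\ell$ with minimum distance greater than $2\ell/5$ and at least $Q^\ell/(2^\ell Q^{2\ell/5})\ge Q^{\ell/2}$ words. It corrects these errors and carries $2k$ signs, where
\[
k=\big\lfloor\tfrac\ell4\log_2Q\big\rfloor\asymp nh(\delta),\qquad k\le n/3.
\]
Thus $n\ge CN_\delta$ implies~\eqref{eq:k}. The three stages fail with total probability at most $0.15$, which proves~(a).

\subsection{The full labels}

Minimize the convex link-based loss $\mathcal L(\theta)=\sum_i\big(\int_0^{\ip\theta{X_i}}\nu(s)\,ds-\bar Y_i\ip\theta{X_i}\big)$. For a unit vector $w$, monotonicity of $\nu$ and Assumption~\ref{as:slope} give
\[
\ip{\nabla\mathcal L(u+\eps w/2)-\nabla\mathcal L(u)}w\ge c\eps\,\#\big\{i:|Z_i|\le\tfrac12,\ |\ip w{X_i}|\ge\tfrac14\big\}.
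\]
Each of these events has probability at least $0.18$, and as $w$ varies they form a class of VC dimension $O(d)$. So for $n\ge Cd$, with probability at least $0.9$ the count is at least $n/10$ for all $w$. Also $\E\|\nabla\mathcal L(u)\|^2\le nd/m$. If in addition $n\ge Cd/(m\eps^2)$, then with probability at least $0.8$ the radial derivative of $\mathcal L$ is positive on the sphere of radius $\eps/2$ about $u$. Every minimizer then lies inside this sphere, and its direction is within $\eps$ of $u$. This proves~(c).\qed

\end{document}
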